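\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title{Harnack Inequalities and Uniform Estimates\\ for Stokes Flows in Perforated Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a De Giorgi--Nash--Moser theory for the pressure of a steady viscous flow in a porous medium.
The medium need not be periodic or statistically homogeneous.
We prove large-scale H\"older estimates up to the boundary, a Harnack inequality with an exponentially small error,
and two-sided bounds for the pressure of a point source in a Stokes flow.
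The first two results also cover power-law fluids and the Navier--Stokes equations at any finite pore Reynolds number.
As an application we obtain Lipschitz and $W^{1,m}$ estimates, $2\le m<\infty$, for the Stokes equations
in a domain perforated non-periodically with small holes. The bounding constants depend optimally on the size and the spacing of the holes.
\end{abstract}

\section{Introduction}

The subject of this paper is the Dirichlet problem for the Stokes equations,
\begin{equation}\label{Stokes}
\left\{
\aligned
-\Delta u+\nabla p&=F+\dv (f) &\quad&\text{ in }\omega,\\
\dv (u)&=0&\quad&\text{ in }\omega,\\
u&=0&\quad&\text{ on }\partial\omega,
\endaligned\right.
\end{equation}
where $\omega\subset\R^d$, $d\ge2$, is the fluid part of a porous medium.
If $\sigma$ denotes the Poincar\'e constant of $\omega$, the energy estimate reads
$$
\sigma^{-1}\|u\|_{L^2(\omega)}+\|\nabla u\|_{L^2(\omega)}\le C\left\{\sigma\|F\|_{L^2(\omega)}+\|f\|_{L^2(\omega)}\right\}.
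$$
We ask what further regularity holds, uniformly as $\sigma\to0$, when nothing is known about the arrangement of the pores.

The question comes from homogenization. In a periodic medium the limit of \eqref{Stokes} as $\sigma\to0$ is Darcy's law \cite{Tartar,Allaire}.
See \cite{Shen-rate,JLP} for convergence rates, \cite{BK} for random media, \cite{Wolf} for periodic media with localized defects, and \cite{BM} for power-law fluids.
The study of uniform $L^m$ estimates began with N. Masmoudi \cite{Masmoudi}.
For Laplace's equation, Z. Shen \cite{Shen-U} obtained near optimal $W^{1,m}$ estimates in domains perforated non-periodically with small holes,
and raised the problem of extending them to the Stokes equations.
The optimal constants for Laplace's equation were then found in \cite{SW,RS}.
For the Stokes equations, Shen \cite{Shen-D} proved large-scale Lipschitz and uniform $W^{k,m}$ estimates in periodic media of fixed porosity.
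That proof uses the periodic correctors, while the non-periodic theory of \cite{Shen-U} starts from Moser's test functions, which are not available for a system.

Without periodicity the permeability can vary at every scale, so that \eqref{Stokes} should be compared with a problem with measurable coefficients.
Elliptic systems of this kind may have unbounded solutions if $d\ge3$ \cite{DG}.
We show that this does not happen here.
At scales above $\sigma$ the pressure obeys the H\"older and Harnack estimates of a \emph{scalar} equation with measurable coefficients.
We are not aware of any earlier result of this type for the Stokes equations in general porous media.

We now describe the setting. Fix $1<q<\infty$ and let $q'=q/(q-1)$; for \eqref{Stokes} we take $q=2$.
Let $\Omega$ be $\R^d$ or a bounded Lipschitz domain, $0<\sigma\le\diam\Omega$, and $\Lambda\ge2$.
An open set $\omega\subset\Omega$ is called a \emph{$(\sigma,\Lambda)$-porous medium in $\Omega$} if the following hold for every $x\in\Omega$.
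\begin{enumerate}
\item[(H1)] $|\omega\cap B(x,\sigma)|\ge\Lambda^{-1}\sigma^d$.
\item[(H2)] $\|v\|_{L^q(B(x,\sigma))}\le\Lambda\sigma\|\nabla v\|_{L^q(B(x,\Lambda\sigma))}$ for all $v\in C_0^\infty(\omega)$.
\item[(H3)] If $g\in L^q(\omega\cap B(x,2\sigma))$ has mean value zero, there is $v\in W_0^{1,q}(\omega\cap B(x,\Lambda\sigma);\R^d)$
with $\dv(v)=g$ and $\|\nabla v\|_{L^q}\le\Lambda\|g\|_{L^q}$.
\end{enumerate}
Here and below functions are extended by zero.
These conditions involve a single scale and allow a connected solid part.
For instance, (H2) holds if the solid fills a fixed fraction of each ball of radius $\sigma$.
By \cite{ADM}, (H3) holds with a larger $\Lambda$ if there is a John domain, with uniform constant, between $\omega\cap B(x,2\sigma)$ and $\omega\cap B(x,\Lambda\sigma)$.
The perforated domains of \cite{Shen-U} satisfy (H1)--(H3) with $\Lambda$ independent of the size of the holes (Theorem \ref{thm-H}).

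Our method applies to the more general system
\begin{equation}\label{S}
-\dv(\tau)+b\cdot\nabla u+\nabla p=F+\dv(f),\quad \dv(u)=0\quad\text{in }\omega,\qquad u=0\quad\text{on }\partial\omega,
\end{equation}
in which the stress $\tau$ is any measurable matrix field such that
\begin{equation}\label{tau}
|\tau|\le\Lambda|\nabla u|^{q-1}\quad\text{and}\quad\tau:\nabla u\ge\Lambda^{-1}|Du|^q,
\end{equation}
and $Du$ is the symmetric part of $\nabla u$.
If $q=2$ we assume that $\dv(b)=0$ and $|b|\le\Lambda/\sigma$. If $q\ne2$ we assume that $b=0$.
This includes \eqref{Stokes} and power-law fluids with measurable viscosity.
With $b=u$ it includes every steady Navier--Stokes flow whose pore Reynolds number $\sigma\|u\|_\infty$ is at most $\Lambda$. No smallness is required.

We call $(u,p)$ a \emph{solution in a ball $B$} if $u\in W^{1,q}(B;\R^d)$ is divergence free,
$\varphi u\in W_0^{1,q}(\omega;\R^d)$ for all $\varphi\in C_0^\infty(B)$, $p,F,f\in L^{q'}(\omega\cap B)$,
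and the first equation in \eqref{S} holds weakly in $\omega\cap B$.
Fix $\rho\in C_0^\infty(B(0,2))$ with $0\le\rho\le1$ and $\rho=1$ in $B(0,1)$. For $x\in\Omega$ the \emph{averaged pressure} is
\begin{equation}\label{P}
P(x)=\int_\omega p\,g_x\,dy,\qquad\text{where }\ g_x(y)=\frac{\chi_\omega(y)\,\rho((x-y)/\sigma)}{\int_\omega\rho((x-z)/\sigma)\,dz}.
\end{equation}
We also set
$$
E(x,r)=\left(\fint_{B(x,r)}|\nabla u|^q\right)^{1/q'}\quad\text{and}\quad
G(x,r)=\left(\fint_{B(x,r)}(\sigma|F|+|f|)^{q'}\right)^{1/q'}.
$$
In the next three theorems $\omega$ is a $(\sigma,\Lambda)$-porous medium in $\Omega$.
The constants $\alpha\in(0,1)$ and $C,c>0$ depend only on $d$, $q$, $\Lambda$ and the Lipschitz character of $\Omega$.

\begin{thm}\label{main-1}
Let $x_0\in\Omega$ and $\sigma\le r\le R\le\diam\Omega$. If $(u,p)$ is a solution of \eqref{S} in $B(x_0,R)$, then
\begin{equation}\label{Morrey}
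rE(x_0,r)\le C\Big(\frac rR\Big)^\alpha RE(x_0,R)+C\int_r^R\Big(\frac rt\Big)^\alpha G(x_0,t)\,dt.
\end{equation}
If $(u,p)$ is a solution in $B(x_0,3R)$ with $F=0$ and $f=0$, and $R\ge C\sigma$, then for $x,y\in\Omega\cap B(x_0,R)$,
\begin{equation}\label{Holder}
|P(x)-P(y)|\le C\Big(\frac{|x-y|}R\Big)^\alpha
\left\{\left(\fint_{\Omega\cap B(x_0,2R)}|P|^{q'}\right)^{1/q'}+e^{-cR/\sigma}E(x_0,2R)\right\}.
\end{equation}
\end{thm}

\begin{thm}\label{main-2}
Let $(u,p)$ be a solution of \eqref{S} in $B(x_0,4R)\subset\Omega$ with $F=0$ and $f=0$, where $R\ge C\sigma$.
If $P\ge0$ in $B(x_0,3R)$, then
\begin{equation}\label{Harnack}
\sup_{B(x_0,R)}P\le C\inf_{B(x_0,R)}P+Ce^{-cR/\sigma}E(x_0,4R).
\end{equation}
\end{thm}

Among the consequences are a one-sided Liouville theorem (Corollary \ref{Liouville})
and global $L^m$ and H\"older estimates for $P$ that are uniform in $\sigma$ (Theorem \ref{thm-G}).
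For Stokes flows past smooth holes of size $\sigma$, the pressure $p$ itself satisfies the Harnack inequality (Remark \ref{true-p}).
The next result is the analogue of the Littman--Stampacchia--Weinberger bounds \cite{LSW}.
It shows that injecting fluid at one place raises the averaged pressure at every distant place, although \eqref{Stokes} has no maximum principle.

\begin{thm}\label{main-3}
Let $d\ge3$, $q=2$, $\Omega=\R^d$ and $y\in\R^d$.
Let $u\in W_0^{1,2}(\omega;\R^d)$ be the field of least Dirichlet energy with $\dv(u)=g_y$.
Let $p$ be its pressure, so that $-\Delta u+\nabla p=0$ in $\omega$, normalized by $P\in L^{2d/(d-2)}(\R^d)$. Then
\begin{equation}\label{Green}
c\,\sigma^{-2}|x-y|^{2-d}\le P(x)\le C\sigma^{-2}|x-y|^{2-d}\qquad\text{for }|x-y|\ge C\sigma.
\end{equation}
\end{thm}

Our last theorem concerns the domains of \cite{Shen-U}. Let $Y=[-1/2,1/2]^d$.
For $k\in\mathbb Z^d$ let $T_k\subset Y$ be the closure of a domain, with $B(0,c_0)\subset T_k$ and $\text{dist}(T_k,\partial Y)\ge c_0>0$.
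We assume that the sets $Y\setminus T_k$ are connected and uniformly Lipschitz. For $0<\e,\eta\le1$ put
\begin{equation}\label{omega}
\omega_{\e,\eta}=\R^d\setminus\bigcup_{k\in\mathbb Z^d}\e(k+\eta T_k).
\end{equation}

\begin{thm}\label{main-4}
Let $d\ge3$ and assume that the boundaries $\partial T_k$ are uniformly $C^2$.
Let $u\in W_0^{1,2}(\omega_{\e,\eta};\R^d)$ be the solution of \eqref{Stokes} in $\omega_{\e,\eta}$ with $F\in C_0^\infty(\R^d;\R^d)$ and $f=0$. Then
\begin{equation}\label{Lip}
\|u\|_{L^\infty}\le C\e\eta^{1-\frac d2}\|F\|_{L^{d,1}}\quad\text{and}\quad\|\nabla u\|_{L^\infty}\le C\eta^{-\frac d2}\|F\|_{L^{d,1}},
\end{equation}
where $L^{d,1}$ is the Lorentz space. If $2\le m<\infty$ and $\frac1s=\frac1m+\frac1d$, then
\begin{equation}\label{W1m}
\|u\|_{L^m}\le C\e\eta^{1-\frac d2}\|F\|_{L^s}\quad\text{and}\quad\|\nabla u\|_{L^m}\le C\eta^{-d(\frac12-\frac1m)}\|F\|_{L^s}.
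\end{equation}
The constants $C$ depend only on $d$, $m$ and $\{T_k\}$.
For every such family $\{T_k\}$ and all small $\eta$, each of the four bounds is optimal up to the value of $C$.
\end{thm}

The factor $\eta^{-d(\frac12-\frac1m)}$ is the one that appears in \cite{Shen-U,SW} for Laplace's equation with right-hand side $\dv(f)$, $f\in L^m$.
We do not prove the corresponding estimate for the Stokes equations with arbitrary $f\in L^m$.
In view of Meyers' example \cite{Meyers}, we do not expect it for large $m$ without periodicity.
Theorem \ref{main-4} shows that it does hold for every $m\ge2$ when the right-hand side is measured in $L^s$, the Lebesgue space with the scaling of $W^{-1,m}$.

Let us outline the proofs. We do not try to identify a homogenized equation.
Instead we derive from the local energy balance an inequality which says, roughly, that
\begin{equation}\label{Darcy-0}
|\nabla u|^q+|u|^q+|\nabla P|^{q'}\le-K\,u\cdot\nabla P\qquad(\sigma=1)
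\end{equation}
when tested against slowly varying functions.
The left-hand side is convex and the right-hand side is a div-curl product \cite{Murat}.
Hence \eqref{Darcy-0} survives in every large-scale limit, where it holds pointwise.
Pairs satisfying such a pointwise inequality are the quasiharmonic fields of T. Iwaniec and C. Sbordone \cite{IS}, and they solve a scalar elliptic equation.
The compactness method of M. Avellaneda and F. Lin \cite{AL}, used for Darcy's law in \cite{Shen-D}, then gives Theorem \ref{main-1}.
It also gives a Harnack inequality with a small relative error, which an iteration over about $R/\sigma$ concentric balls improves to \eqref{Harnack}.
Theorem \ref{main-3} follows by duality and a blow-down argument.
For Theorem \ref{main-4} we pass from the scale $\sigma\approx\e\eta^{1-d/2}$ to the size $\e\eta$ of the holes by testing with a flow outside a single hole.
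Because of the compactness arguments, our constants are not explicit.

\section{Local estimates}\label{section-L}

Replacing $u(x)$, $p(x)$ by $\sigma^{-1}u(\sigma x)$, $p(\sigma x)$, we may take $\sigma=1$.
We do so in the lemmas and proofs of Sections \ref{section-L}--\ref{section-G}.
Note also that \eqref{S}--\eqref{tau} are preserved if $u$ is multiplied by $\lambda>0$ and $\tau,p,F,f$ by $\lambda^{q-1}$, with $b$ unchanged. We write
$$
\mu=|\nabla u|^q\quad\text{and}\quad\gamma=(|F|+|f|)^{q'}.
$$

\begin{lemma}\label{lemma-1}
Let $x\in\R^d$, $t\ge1$, and let $(u,p)$ be a solution in $B(x,t+2\Lambda)$. Then
\begin{align}
\int_{B(x,t)}|u|^q&\le C\int_{B(x,t+2\Lambda)}\mu,\label{L1}\\
\int_{\Omega\cap B(x,t)}|\nabla P|^{q'}+\int_{\omega\cap B(x,t)}|p-P|^{q'}&\le C\int_{B(x,t+2\Lambda)}(\mu+\gamma),\label{L2}
\end{align}
and for $y\in\Omega\cap B(x,t+1)$,
\begin{equation}\label{L3}
|\nabla P(y)|^{q'}+\int_{\omega\cap B(y,2)}|p-P(y)|^{q'}\le C\int_{B(y,\Lambda)}(\mu+\gamma).
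\end{equation}
These estimates do not use the equation $\dv(u)=0$.
\end{lemma}

\begin{proof}
Let $g\in L^q(\omega\cap B(y,2))$ have mean value zero. Testing \eqref{S} with the field $v$ in (H3), and using $\|v\|_{L^q}\le C\|\nabla v\|_{L^q}$, we find
$$
\Big|\int pg\Big|\le C\|g\|_{L^q}\Big(\int_{B(y,\Lambda)}(\mu+\gamma)\Big)^{1/q'}.
$$
By duality this bounds the norm of $p-\lambda$ in $L^{q'}(\omega\cap B(y,2))$, where $\lambda$ is the mean value of $p$ on that set.
By \eqref{P} and (H1), this norm controls $|P(y)-\lambda|+|\nabla P(y)|$. This proves \eqref{L3}.

Let $\{x_i\}$ be a maximal $1$-separated subset of $\Omega\cap B(x,t)$.
The balls $B(x_i,1)$ cover this set, and the balls $B(x_i,\Lambda+1)$ have bounded overlap. Thus (H2) gives \eqref{L1}.
If $y\in\Omega\cap B(x_i,1)$, then $\omega\cap B(x_i,1)$ lies in $B(y,2)$ and has measure at least $\Lambda^{-1}$. Hence, by \eqref{L3},
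$$
|P(y)-P(x_i)|^{q'}\le C\int_{B(x_i,\Lambda+1)}(\mu+\gamma).
$$
We combine this with \eqref{L3} and sum over $i$ to obtain \eqref{L2}.
\end{proof}

The next lemma is the precise form of \eqref{Darcy-0}.

\begin{lemma}\label{lemma-D}
There are constants $K$, $L$, $C$, depending only on $d$, $q$ and $\Lambda$, with the following property.
Let $(u,p)$ be a solution in a ball $B$, and let $\varphi\ge0$ be a Lipschitz function supported in $B$ at distance at least $L$ from $\partial B$. Then
\begin{equation}\label{Darcy}
\int_\Omega\big(\mu+|u|^q+|\nabla P|^{q'}\big)\varphi
\le K\int_\Omega P\,u\cdot\nabla\varphi+C\int\gamma\varphi+C\|\nabla\varphi\|_\infty\int_B(\mu+\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the left-hand side of \eqref{Darcy} and $J=\int\gamma\varphi+\|\nabla\varphi\|_\infty\int_B(\mu+\gamma)$.
Multiply \eqref{L1} and \eqref{L2}, with $t=1$, by $\varphi(x)$ and integrate in $x$.
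Since $|\varphi(x)-\varphi(y)|\le\|\nabla\varphi\|_\infty|x-y|$, Fubini's Theorem gives $I\le C\int\mu\varphi+CJ$.

For $t\ge2\Lambda$, Korn's inequality and \eqref{L1} show that
$$
\int_{B(x,t)}\mu\le C\int_{B(x,t)}|Du|^q+Ct^{-q}\int_{B(x,2t)}\mu,
$$
with $C$ independent of $t$. Multiplying by $t^{-d}\varphi(x)$ and integrating, we get
$$
\int\mu\varphi\le C\int|Du|^q\varphi+Ct^{-q}\int\mu\varphi+CtJ.
$$
Fix $t$ so large that the middle term can be absorbed, and let $L=2t$. In view of \eqref{tau}, we have proved that
\begin{equation}\label{D1}
I\le C_1\int(\tau:\nabla u)\varphi+CJ.
\end{equation}

We now test \eqref{S} with $\varphi u$. Since $\dv(\varphi u)=u\cdot\nabla\varphi$ and $\dv(b)=0$,
$$
\aligned
\int(\tau:\nabla u)\varphi={}&\int P\,u\cdot\nabla\varphi+\int(F\cdot u-f:\nabla u)\varphi\\
&+\int\Big\{(p-P)\,u\cdot\nabla\varphi-(\tau+f):(u\otimes\nabla\varphi)+\tfrac12|u|^2\,b\cdot\nabla\varphi\Big\}.
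\endaligned
$$
The last integral is at most $CJ$ by Young's inequality and Lemma \ref{lemma-1}; recall that $b=0$ unless $q=2$.
The second integral is at most $(2C_1)^{-1}I+CJ$. Together with \eqref{D1}, this gives \eqref{Darcy} with $K=2C_1$.
\end{proof}

As $\dv(u)=0$, any constant may be subtracted from $P$ in \eqref{Darcy}. This leads to a Caccioppoli inequality.

\begin{lemma}\label{lemma-C}
Let $R\ge2$ and let $(u,p)$ be a solution in $B(x,3R)$ with $F=0$ and $f=0$. Then, for any $\lambda\in\R$,
\begin{equation}\label{Cacc}
\int_{B(x,R)}\mu\le CR^{-q'}\int_{\Omega\cap B(x,2R)}|P-\lambda|^{q'}+Ce^{-cR}\int_{B(x,2R)}\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $I(t)=\int_{B(x,t)}\mu$ and $N=\int_{\Omega\cap B(x,2R)}|P-\lambda|^{q'}$. Suppose that $h\ge L$ and $t+2h\le2R$.
Apply \eqref{Darcy} in $B(x,t+2h)$, with $\varphi=1$ in $B(x,t)$, $\varphi=0$ outside $B(x,t+h)$ and $|\nabla\varphi|\le1/h$. By \eqref{L1},
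$$
I(t)\le Ch^{-1}N^{1/q'}I(t+2h)^{1/q}+Ch^{-1}I(t+2h).
$$
Hence there is a constant $h_*\ge L$ such that
$$
I(t)\le2^{-q'-1}I(t+2h)+Ch^{-q'}N\quad\text{ for }h\ge h_*.
$$
Starting from $t=R$, we iterate this with $h_j=h_*+2^{-j-3}R$ for $0\le j<[R/(4h_*)]$.
Since $2\sum h_j\le R$ and $\sum2^{-j(q'+1)}h_j^{-q'}\le CR^{-q'}$, we obtain \eqref{Cacc}.
\end{proof}

\section{H\"older estimates}

We shall use the following classical facts \cite{Serrin,Trudinger}.
Let $A$ be a measurable symmetric matrix with $\kappa^{-1}I\le A\le\kappa I$, and let $Q\in W^{1,q'}(B(0,r))$ be a weak solution of
\begin{equation}\label{scalar}
\dv\big(|\nabla Q|^{q'-2}A\nabla Q\big)=0.
\end{equation}
Then $Q$ is locally H\"older continuous with some exponent $\alpha_0\in(0,1)$. With Caccioppoli's inequality this gives
\begin{equation}\label{DGM}
\int_{B(0,\theta r)}|\nabla Q|^{q'}\le C\theta^{d-q'+\alpha_0q'}\int_{B(0,r)}|\nabla Q|^{q'}\qquad\text{for }0<\theta<1.
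\end{equation}
If $Q\ge0$, then
\begin{equation}\label{Moser}
\sup_{B(0,2r/3)}Q\le C_0\inf_{B(0,2r/3)}Q.
\end{equation}
The constants $\alpha_0$, $C$ and $C_0\ge1$ depend only on $d$, $q$ and $\kappa$.

\begin{lemma}\label{lemma-comp}
Let $U$ be a ball. Let $\{v_n\}$ be bounded in $L^q(U;\R^d)$ with $\dv(v_n)=0$, let $\{Q_n\}$ be bounded in $W^{1,q'}(U)$, and let $\mu_n\ge0$.
Suppose that for each nonnegative $\varphi\in C_0^\infty(U)$,
\begin{equation}\label{approx}
\int\big(\mu_n+|v_n|^q+|\nabla Q_n|^{q'}\big)\varphi\le K\int Q_n\,v_n\cdot\nabla\varphi+o(1)\quad\text{ as }n\to\infty.
\end{equation}
Then, along a subsequence, $Q_n\to Q$ in $L^{q'}(U)$ and $v_n\to-|\nabla Q|^{q'-2}A\nabla Q$ weakly in $L^q(U;\R^d)$, where $Q$ solves \eqref{scalar}. Moreover,
\begin{equation}\label{no-conc}
\limsup_{n\to\infty}\int\mu_n\varphi\le C\int|\nabla Q|^{q'}\varphi
\end{equation}
for all such $\varphi$. The constants $\kappa$ and $C$ depend only on $d$, $q$ and $K$.
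\end{lemma}

\begin{proof}
We may assume that $v_n\to v$ weakly in $L^q$, and that $Q_n\to Q$ weakly in $W^{1,q'}$ and strongly in $L^{q'}$.
Since $\dv(v)=0$, the integral on the right of \eqref{approx} tends to $\int Qv\cdot\nabla\varphi=-\int(v\cdot\nabla Q)\varphi$. By lower semicontinuity,
$$
\limsup_{n\to\infty}\int\mu_n\varphi+\int\big(|v|^q+|\nabla Q|^{q'}\big)\varphi\le-K\int(v\cdot\nabla Q)\varphi.
$$
Thus $|v|^q+|\nabla Q|^{q'}\le-Kv\cdot\nabla Q$ a.e. It follows that $|v|\le C|\nabla Q|^{q'-1}$, which gives \eqref{no-conc}.

Put $A=I$ where $\nabla Q=0$. Elsewhere let $\xi=\nabla Q$, $w=-|\xi|^{2-q'}v$, and
$$
A=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{w\otimes w}{w\cdot\xi}.
$$
We have $|w|\le C|\xi|$ and $w\cdot\xi\ge|\xi|^2/K$. So $A$ is bounded and nonnegative, and $\det A=w\cdot\xi/|\xi|^2\ge1/K$.
Hence $A$ is uniformly elliptic. Since $A\xi=w$, the equation $\dv(v)=0$ is \eqref{scalar}.
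\end{proof}

Fix $M$ and $r_\Omega$ such that for $x\in\Omega$ and $R\le r_\Omega$, either $B(x,R)\subset\Omega$ or, after a rotation,
$\Omega\cap B(x,R)$ is the part of $B(x,R)$ above the graph of an $M$-Lipschitz function.
The numbers $M$ and $r_\Omega/\diam\Omega$ are invariant under dilation. If $\Omega=\R^d$, we take $M=0$ and $r_\Omega=\infty$.

\begin{lemma}\label{lemma-step}
There exist $\alpha\in(0,1)$, $\theta\in(0,1/2)$, $R_0\ge1$ and $C$ such that if $x\in\Omega$, $R_0\le R\le r_\Omega$, and $(u,p)$ is a solution in $B(x,R)$, then
\begin{equation}\label{step}
\theta E(x,\theta R)\le\theta^\alpha E(x,R)+CG(x,R).
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\alpha$ and $\theta$ will be specified below in terms of $d$, $q$, $\Lambda$ and $M$.
If the lemma fails, there are media $\omega_n\subset\Omega_n$ and solutions $(u_n,p_n)$ in $B(x_n,R_n)$, with $R_n\to\infty$, that violate \eqref{step} with $C=n$.
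We normalize them by $E(x_n,R_n)=1$. Then
\begin{equation}\label{contra}
G(x_n,R_n)\to0\quad\text{ and }\quad\theta E(x_n,\theta R_n)>\theta^\alpha.
\end{equation}
On $D_n=R_n^{-1}(\Omega_n-x_n)\cap B(0,1/2)$ define
$$
\mu_n(y)=|\nabla u_n(x_n+R_ny)|^q,\quad v_n(y)=u_n(x_n+R_ny),\quad Q_n(y)=R_n^{-1}P_n(x_n+R_ny).
$$
By Lemma \ref{lemma-1}, $\int_{D_n}(|v_n|^q+|\nabla Q_n|^{q'})\le C$ for large $n$.
Let $\varphi\ge0$ be Lipschitz with compact support in $B(0,1/2)$; it need not vanish on $\partial D_n$. Then $\int_{D_n}v_n\cdot\nabla\varphi=0$ and, by Lemma \ref{lemma-D},
\begin{equation}\label{approx-2}
\int_{D_n}\big(\mu_n+|v_n|^q+|\nabla Q_n|^{q'}\big)\varphi\le K\int_{D_n}Q_n\,v_n\cdot\nabla\varphi+\delta_n\|\varphi\|_{W^{1,\infty}},
\qquad\delta_n\to0.
\end{equation}

We reduce to the case where $D_n$ is replaced by the ball $U=B(0,1/(2+2M))$.
There is nothing to do if $D_n=B(0,1/2)$. Otherwise $D_n$ is the part of $B(0,1/2)$ above a graph $y_d=\psi_n(y')$, with $\psi_n(0)<0$. The map
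$$
\Phi_n(y)=(y',\,y_d-\psi_n(y')+\psi_n(0))
$$
fixes the origin, preserves volume, and is bi-Lipschitz with constant $1+M$.
Replace $\mu_n$, $Q_n$, $v_n$ by $\mu_n\circ\Phi_n^{-1}$, $Q_n\circ\Phi_n^{-1}$, $((\nabla\Phi_n)v_n)\circ\Phi_n^{-1}$.
The products $v_n\cdot\nabla\varphi$ are unchanged. So the properties above hold on $U_n^+=U\cap\{y_d>\psi_n(0)\}$, with $K$ and $\delta_n$ multiplied by a constant depending on $M$.
The reflection in the plane $y_d=\psi_n(0)$ maps the part of $U$ below the plane into $U_n^+$.
We extend $\mu_n$, $Q_n$ and the tangential components of $v_n$ evenly, and the normal component of $v_n$ oddly.
Integrals below the plane become integrals over $U_n^+$ against the reflected test function.
Hence $\dv(v_n)=0$ in $U$, and \eqref{approx-2} holds with $U$ in the place of $D_n$.

Subtract from $Q_n$ its mean value on $U$ and apply Lemma \ref{lemma-comp}. By \eqref{no-conc} and \eqref{DGM}, for small $\theta$,
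$$
\limsup_{n\to\infty}\int_{B(0,(1+M)\theta)}\mu_n\le C\theta^{d-q'+\alpha_0q'}
$$
along a subsequence. In the original variables this gives $\limsup\theta E(x_n,\theta R_n)\le C_2\theta^{\alpha_0}$,
where $C_2$ and $\alpha_0$ depend only on $d$, $q$, $\Lambda$ and $M$.
If $\alpha=\alpha_0/2$ and $\theta$ is so small that $C_2\theta^{\alpha_0}<\theta^\alpha$, this contradicts \eqref{contra}.
\end{proof}

For later use we note that by \eqref{L2} for $t\ge1$, and by \eqref{L3} for $0<t<1$,
\begin{equation}\label{gradP}
\Big(t^{-d}\int_{\Omega\cap B(x,t)}|\nabla P|^{q'}\Big)^{1/q'}\le C\big\{E(x,t+2\Lambda)+G(x,t+2\Lambda)\big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $t_j=\theta^j\min(R/2,r_\Omega)$, so that $t_0\approx R$.
If $t_0<\max(r,R_0)$, then $r\approx R$ and \eqref{Morrey} is trivial.
Otherwise let $j$ be the last index with $t_j\ge\max(r,R_0)$. Then $t_j\approx r$, and iteration of \eqref{step} gives
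$$
rE(x_0,r)\le Ct_jE(x_0,t_j)\le C\theta^{j\alpha}t_0E(x_0,t_0)+C\sum_{i<j}\theta^{(j-i)\alpha}t_iG(x_0,t_i).
$$
Since $t_iG(x_0,t_i)\le C\int_{t_i}^{2t_i}G(x_0,t)\,dt$, we obtain \eqref{Morrey}.

Let $N$ be the quantity in braces in \eqref{Holder}, with $c$ sufficiently small, and let $z\in\Omega\cap B(x_0,3R/2)$.
Lemma \ref{lemma-C} gives $RE(z,R/4)\le CN$. By \eqref{Morrey},
\begin{equation}\label{decay}
tE(z,t)\le C(t/R)^\alpha N\qquad\text{for }1\le t\le R/4.
\end{equation}
Thus the left-hand side of \eqref{gradP}, with center $z$, is at most $Ct^{\alpha-1}R^{-\alpha}N$ for $0<t\le R/8$.
Morrey's lemma yields \eqref{Holder} for $|x-y|\le cR$.
Together with the $L^{q'}$ bound of $P$, it also yields $|P|\le CN$ in $\Omega\cap B(x_0,R)$, which settles the case $|x-y|>cR$.
\end{proof}

\section{The Harnack inequality}

In this section $F=0$ and $f=0$, suprema and infima are taken over closed balls, and
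$$
N(x)=P(x)+E(x,1).
$$

\begin{lemma}\label{lemma-H}
There is $C_0\ge1$ with the following property. For each $\delta\in(0,1)$ there is $r_\delta\ge1$ such that
if $r\ge r_\delta$, $(u,p)$ is a solution in $B(z,5r)\subset\Omega$, and $P\ge0$ in $B(z,4r)$, then
\begin{equation}\label{H-0}
\sup_{B(z,r)}N\le C_0\inf_{B(z,r)}P+\delta\sup_{B(z,4r)}N.
\end{equation}
\end{lemma}

\begin{proof}
Let $C_0$ be the constant in \eqref{Moser} for the value of $\kappa$ given by Lemmas \ref{lemma-D} and \ref{lemma-comp}.
Suppose that, for some $\delta$, \eqref{H-0} fails along a sequence of solutions with $z=0$ and $r=r_n\to\infty$. We normalize by $\sup_{B(0,4r_n)}N=1$.
Then $0\le P\le1$ in $B(0,4r_n)$ and $E(0,3r_n)\le C$. For $x\in B(0,2r_n)$, Lemma \ref{lemma-C} and \eqref{Morrey} give
\begin{equation}\label{H-1}
E(x,r_n/2)\le Cr_n^{-1}\quad\text{ and }\quad E(x,1)\le Cr_n^{-\alpha}.
\end{equation}
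Let $Q_n(y)=P_n(r_ny)$ and $v_n(y)=r_n^{q'-1}u_n(r_ny)$.
By \eqref{H-1} and Lemmas \ref{lemma-1} and \ref{lemma-D}, the assumptions of Lemma \ref{lemma-comp} hold in $U=B(0,3/2)$ with $\mu_n=0$.
By \eqref{Holder} the functions $Q_n$ are equicontinuous in $U$.
So a subsequence converges uniformly to a solution $Q\ge0$ of \eqref{scalar}.
In view of the second estimate in \eqref{H-1}, the failure of \eqref{H-0} implies $\sup_{B(0,1)}Q\ge C_0\inf_{B(0,1)}Q+\delta$.
This contradicts \eqref{Moser}.
\end{proof}

The fact that $C_0$ does not depend on $\delta$ allows us to iterate \eqref{H-0}.

\begin{proof}[Proof of Theorem \ref{main-2}]
Take $\delta=\frac14(4C_0)^{-6}$ and $J=[R/(2r_\delta)]$. Since $R$ is large, we may assume $J\ge7$. Let
$$
h_j=r_\delta+\frac R{20}\Big(\frac9{10}\Big)^j,\qquad t_0=0,\qquad t_{j+1}=t_j+h_j.
$$
Then $t_J\le R$. Also $h_{j+1}+\dots+h_{j+6}\ge4h_j$, because $\sum_{i=1}^6(9/10)^i>4$.
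Fix $z\in B(x_0,R)$, and put $S_0=P(z)$ and $S_j=\sup_{B(z,t_j)}N$ for $1\le j\le J$.

If $|x-z|\le t_{j+1}$, the closed ball of radius $h_j$ about $x$ meets the closed ball of radius $t_j$ about $z$, and $B(x,4h_j)\subset B(z,t_{j+7})$.
Lemma \ref{lemma-H} therefore gives
$$
S_{j+1}\le C_0S_j+\delta S_{j+7}\qquad\text{for }0\le j\le J-7.
$$
For $a_j=(4C_0)^{-j}S_j$ this reads $a_{j+1}\le\frac14(a_j+a_{j+7})$.
Hence a positive maximum of $a_0,\dots,a_J$ can be attained only at $j=0$ or at some $j\ge J-5$.
In particular, $a_1\le a_0+(4C_0)^{5-J}S_J$. By \eqref{L3} we have the crude bound $S_J\le P(z)+CR^{1+d/q'}E(x_0,4R)$. Consequently,
$$
\sup_{B(z,R/20)}P\le S_1\le CP(z)+Ce^{-cR}E(x_0,4R).
$$
Any two points of $B(x_0,R)$ are joined within this ball by $40$ steps of length at most $R/20$, and \eqref{Harnack} follows.
\end{proof}

\begin{cor}\label{Liouville}
Let $\Omega=\R^d$ and let $(u,p)$ be a solution in every ball, with $F=0$ and $f=0$.
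Suppose that $\ln(1+E(0,R))=o(R)$ as $R\to\infty$ and that $P$ is bounded from below. Then $u=0$.
\end{cor}

\begin{proof}
Subtracting a constant, we may assume $\inf P=0$. Letting $R\to\infty$ in \eqref{Harnack} gives $P=0$.
Letting $R\to\infty$ in \eqref{Cacc} then gives $\nabla u=0$, and $u=0$ by \eqref{L1}.
\end{proof}

\begin{remark}\label{true-p}
Consider \eqref{Stokes} in $\omega_{\e,1}$ with uniformly $C^2$ holes, so that $\sigma\approx\e$ by Theorem \ref{thm-H}.
The classical local estimates for the Stokes equations and \eqref{L3} give $|p(x)-P(x)|\le CE(x,C\sigma)$ for $x\in\omega_{\e,1}$.
In the setting of Theorem \ref{main-2}, it follows from \eqref{decay} and \eqref{Harnack} that
$$
|p-P|\le C(\sigma/R)^\alpha\Big\{\inf_{B(x_0,R)}P+e^{-cR/\sigma}E(x_0,4R)\Big\}\quad\text{ in }\omega_{\e,1}\cap B(x_0,R/2).
$$
Thus, for $R/\sigma$ large, \eqref{Harnack} holds on this set with $p$ in the place of $P$.
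\end{remark}

\section{Global estimates}\label{section-G}

\begin{thm}\label{thm-G}
Let $\omega$ be a $(\sigma,\Lambda)$-porous medium in $\Omega$, and assume that $\Omega$ is bounded or that $q'<d$.
Let $(u,p)$ be a solution of \eqref{S} in every ball, with $u\in W_0^{1,q}(\omega;\R^d)$ and $H=|F|+\sigma^{-1}|f|\in L^{q'}(\omega)$.
Normalize $p$ so that $\int_\Omega P=0$ if $\Omega$ is bounded, and $P\in L^{dq'/(d-q')}(\R^d)$ otherwise.
Let $D=2\diam\Omega\le\infty$. Then, for $x\in\Omega$ and $\sigma\le r\le\diam\Omega$,
\begin{equation}\label{G-1}
rE(x,r)\le C\int_r^D\Big(\frac rt\Big)^\alpha G(x,t)\,dt
\end{equation}
and
\begin{equation}\label{G-2}
|P(x)|\le C\int_\sigma^D\Big(\fint_{B(x,t)}H^{q'}\Big)^{1/q'}dt.
\end{equation}
Consequently,
\begin{equation}\label{G-3}
\|P\|_{L^m(\Omega)}\le C\|H\|_{L^s(\omega)}\qquad\text{if }\ q'\le s<d\ \text{ and }\ \frac1m=\frac1s-\frac1d.
\end{equation}
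If $\Omega$ is bounded, $s>\max(d,q')$ and $0<\beta<\min(\alpha,1-d/s)$, then
\begin{equation}\label{G-4}
\|P\|_{C^\beta(\Omega)}\le C\|H\|_{L^s(\omega)}.
\end{equation}
The constants depend only on $d$, $q$, $\Lambda$, $\Omega$ and the exponents.
\end{thm}

\begin{proof}
We first check that $\int\mu\le C\int\gamma$. In \eqref{Darcy} take $\varphi(x)=\rho(x/R)$ and let $R\to\infty$.
If $\Omega$ is bounded, the term containing $P$ vanishes for large $R$.
If $\Omega=\R^d$, then $\nabla P\in L^{q'}(\R^d)$ by \eqref{L2}. Poincar\'e's inequality in $B(0,2R)$ bounds this term by $C\|\nabla P\|_{L^{q'}}\|u\|_{L^q(|x|>R)}$, which tends to zero.

Now \eqref{G-1} follows from \eqref{Morrey}. In the bounded case we take $R=\diam\Omega$ and use $RE(x,R)\le C\int_R^{2R}G(x,t)\,dt$.
In the case of $\R^d$ we let $R\to\infty$ and use $q'<d$. Next, the normalization of $P$ implies
\begin{equation}\label{Riesz}
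|P(x)|\le C\int_\Omega\frac{|\nabla P(z)|}{|x-z|^{d-1}}\,dz\le C\int_0^Dt^{-d}\int_{\Omega\cap B(x,t)}|\nabla P|\,dz\,dt.
\end{equation}
We insert \eqref{gradP} and then \eqref{G-1}, using $E\le CG$ for radii above $\diam\Omega$.
Since $\int_0^tr^{\alpha-1}t^{-\alpha}\,dr=1/\alpha$, Fubini's Theorem gives \eqref{G-2}.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $q'<s<d$. For any $t_0>0$, the integral in \eqref{G-2} is at most
$t_0\mathcal M(H^{q'})(x)^{1/q'}+Ct_0^{1-d/s}\|H\|_{L^s}$.
Optimizing in $t_0$ we get $|P|^m\le C\mathcal M(H^{q'})^{s/q'}\|H\|_{L^s}^{m-s}$, which yields \eqref{G-3}.
The case $s=q'$ follows from \eqref{L2} and Sobolev's inequality.
Finally, \eqref{G-4} follows from \eqref{G-1}, \eqref{gradP} and Morrey's lemma.
\end{proof}

In the rest of this section $d\ge3$, $q=2$ and $\Omega=\R^d$. We first explain why the solutions in Theorems \ref{main-3} and \ref{main-4} exist and have pressures of the required kind.
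Let $W=W_0^{1,2}(\omega;\R^d)$, with the norm $\|\nabla\cdot\|_{L^2}$.
Given $p\in L^2(\omega)$, write $\nabla p=\dv(f)$ in $\omega$ with $\|f\|_{L^2}=\|\nabla p\|_{W^*}$.
Then $(0,p)$ solves \eqref{Stokes} with $F=0$. Lemma \ref{lemma-1} and Sobolev's inequality show that
\begin{equation}\label{X}
\|p-P\|_{L^2(\omega)}+\|\nabla P\|_{L^2}+\|P\|_{L^{2d/(d-2)}}+\|P\|_{L^\infty}\le C\|\nabla p\|_{W^*}.
\end{equation}
Hence the completion $X$ of $L^2(\omega)$ in the norm $\|\nabla p\|_{W^*}$ is a space of functions that satisfy \eqref{X}.
The closed subspace $\nabla X$ of $W^*$ is the annihilator of the divergence-free fields in $W$.
Thus each variational solution has a pressure in $X$.
By \eqref{X}, the map $\nabla p\mapsto\int pg_y=P(y)$ is bounded on $\nabla X$.
So there is a field in $W$, of norm at most $C$, whose divergence is $g_y$.

\begin{proof}[Proof of Theorem \ref{main-3}]
We may take $y=0$. By the discussion above, $\|\nabla u\|_{L^2}\le C$.
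Let $R\ge1$ and let $f\in L^2$ vanish in $B(0,R)$. Let $(v,\pi)\in W\times X$ solve \eqref{Stokes} with this $f$ and $F=0$.
Since $u$ is orthogonal to the divergence-free field $v$,
$$
\int\pi g_0=-\langle\nabla\pi,u\rangle=\int f:\nabla u.
$$
By \eqref{G-2}, the left-hand side is bounded by $C\|f\|_{L^2}\int_R^\infty t^{-d/2}\,dt$. By duality and \eqref{L2},
\begin{equation}\label{tail}
\int_{|x|>R}\big(|\nabla u|^2+|\nabla P|^2\big)\le CR^{2-d}.
\end{equation}

Let $|x|=R$ be large. Then $(u,p)$ solves the homogeneous system in $B(x,R/2)$, and $E(x,R/2)\le CR^{1-d}$.
By \eqref{Morrey} and \eqref{gradP}, the ball $B(x,R/4)$ contributes at most $CR^{2-d}$ to the first integral in \eqref{Riesz}.
So does its complement, because $\int_{|z|<1}|\nabla P|\le C$ and, by \eqref{tail}, $\int_{t<|z|<2t}|\nabla P|\le Ct$ for $t\ge1$.
This proves the upper bound in \eqref{Green}, for $|P|$.

Suppose that the lower bound fails. Then there are media $\omega_n$ and points $x_n$ with $R_n=|x_n|\to\infty$ and $R_n^{d-2}P_n(x_n)<1/n$. Set
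$$
Q_n(z)=R_n^{d-2}P_n(R_nz)\quad\text{ and }\quad v_n(z)=R_n^{d-1}u_n(R_nz).
$$
By \eqref{tail}, the upper bound, and Lemmas \ref{lemma-1} and \ref{lemma-D}, we may apply Lemma \ref{lemma-comp} in every ball at positive distance from the origin.
By \eqref{Holder}, a subsequence of $Q_n$ converges locally uniformly in $\R^d\setminus\{0\}$.
The limit satisfies $\dv(A\nabla Q)=0$ and $|Q(z)|\le C|z|^{2-d}$ in $\R^d\setminus\{0\}$, and $Q\le0$ at some point of the unit sphere.
If $\varphi\in C_0^\infty(\R^d)$ equals $1$ near the origin, then $-\int v_n\cdot\nabla\varphi=1$ for large $n$, and therefore
\begin{equation}\label{flux}
\int A\nabla Q\cdot\nabla\varphi=1.
\end{equation}

Let $\Gamma$ be the fundamental solution of $-\dv(A\nabla)$ with pole at the origin.
It satisfies \eqref{flux}, and $\Gamma(z)\approx|z|^{2-d}$ by \cite{LSW}.
Let $\lambda=\inf(Q/\Gamma)$, which is finite, and $w=Q-\lambda\Gamma\ge0$.
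Choose points $z_j$ with $w(z_j)/\Gamma(z_j)\to0$, and let $r_j=|z_j|$.
By \eqref{Moser}, $w=o(r_j^{2-d})$ uniformly for $r_j/2\le|z|\le4r_j$.
Taking $\varphi(z)=\rho(z/r_j)$ in \eqref{flux} and using Caccioppoli's inequality for $w$, we find
$$
1-\lambda=\int A\nabla w\cdot\nabla\varphi\to0.
$$
Thus $\lambda=1$ and $Q\ge\Gamma>0$, a contradiction.
\end{proof}

\section{Estimates in domains with small holes}

We return to the domains \eqref{omega}. Write $a=\e\eta$ and
$$
Z_k=\e(k+Y),\qquad Y_k=\e k+aY,\qquad H_k=\e k+aT_k,
$$
so that $H_k\subset Y_k\subset Z_k$. Let $\Omega_{\e,\eta}$ be obtained from $\Omega$ by removing the holes $H_k$ for which $Z_k\subset\Omega$.
If $\Omega=\R^d$, this is $\omega_{\e,\eta}$. Define
$$
\sigma_{\e,\eta}=\begin{cases}
\e\eta^{1-d/q}&\text{ if }1<q<d,\\
\e|\ln(\eta/2)|^{1-1/d}&\text{ if }q=d,\\
\e&\text{ if }d<q<\infty.
\end{cases}
$$
By \cite[Lemma 2.1]{Shen-U},
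\begin{equation}\label{Poincare}
\|v\|_{L^q(Z_k)}\le C\sigma_{\e,\eta}\|\nabla v\|_{L^q(Z_k)}\qquad\text{if }v\in W^{1,q}(Z_k)\text{ and }v=0\text{ in }H_k.
\end{equation}

We shall use a version of Tartar's restriction operator \cite{Tartar,Allaire,DFL}.
Let $\zeta_k$ be a cut-off function supported in the interior of $Y_k$, with $\zeta_k=1$ in $H_k$ and $|\nabla\zeta_k|\le C/a$.
Suppose that $w\in W^{1,q}(Y_k;\R^d)$ and $\dv(w)=0$ in $H_k$.
Then $\dv(\zeta_kw)$ vanishes in $H_k$ and has mean value zero.
We subtract from $\zeta_kw$ the Bogovskii solution of the divergence equation with this datum in $Y_k\setminus H_k$ \cite[Section III.3]{Galdi}.
The result is a divergence-free field $S_kw\in W_0^{1,q}(Y_k;\R^d)$ such that $S_kw=w$ in $H_k$ and
\begin{equation}\label{Sk}
\|\nabla S_kw\|_{L^q}\le C\big\{\|\nabla w\|_{L^q(Y_k)}+a^{-1}\|w\|_{L^q(Y_k)}\big\}.
\end{equation}

\begin{thm}\label{thm-H}
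Let $\sigma=4d\,\sigma_{\e,\eta}\le\diam\Omega$. Then $\Omega_{\e,\eta}$ is a $(\sigma,\Lambda)$-porous medium in $\Omega$, with $\Lambda$ independent of $\e$ and $\eta$.
\end{thm}

\begin{proof}
Let $x\in\Omega$. Each cell $Z_k$ that meets $B(x,\sigma/2)$ lies in $B(x,\sigma)$, and $|\Omega_{\e,\eta}\cap Z_k|\ge c|\Omega\cap Z_k|$. This gives (H1).
For (H2) we use \eqref{Poincare} in the cells contained in $\Omega$.
For any other cell, $\R^d\setminus\Omega$ fills a fixed fraction of the concentric cube of side $3\e$, and the usual Poincar\'e inequality applies there.

Let $g$ be as in (H3). Since $\Omega$ is Lipschitz, there is $w\in W_0^{1,q}(\Omega\cap B(x,C\sigma);\R^d)$ with $\dv(w)=g$ and
$\sigma^{-1}\|w\|_{L^q}+\|\nabla w\|_{L^q}\le C\|g\|_{L^q}$.
It suffices to find, for each hole, a divergence-free $z_k\in W_0^{1,q}(Z_k;\R^d)$ with $z_k=w$ in $H_k$ and
\begin{equation}\label{zk}
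\|\nabla z_k\|_{L^q}\le C\big\{\|\nabla w\|_{L^q(Z_k)}+\sigma^{-1}\|w\|_{L^q(Z_k)}\big\};
\end{equation}
for then $v=w-\sum z_k$ has the required properties.
If $\eta\ge1/(8d)$, take $z_k=S_kw$.
Otherwise let $\xi$ be the mean value of $w$ on $Y_k$, and place the origin at $\e k$.
Choose a radial function $\zeta$, equal to $1$ for $|y|\le da$ and to $0$ for $|y|\ge\e/2$, such that
$$
\int\big(|\nabla\zeta|+|y||\nabla^2\zeta|\big)^q\,dy\le C\e^d\sigma^{-q}.
$$
One cuts off at the scale $a$ if $q<d$, logarithmically if $q=d$, and at the scale $\e$ if $q>d$. Put
$$
z_k=S_k(w-\xi)+(d-1)^{-1}\dv\big(\zeta\,(\xi\otimes y-y\otimes\xi)\big).
$$
The second term is divergence free and equals $\xi$ in $H_k$. By \eqref{Sk} and Poincar\'e's inequality in $Y_k$,
$$
\|\nabla z_k\|_{L^q}\le C\|\nabla w\|_{L^q(Y_k)}+C\sigma^{-1}\e^{d/q}|\xi|.
$$
Applying \eqref{Poincare} to $(1-\zeta_k)(w-\xi)$, and Poincar\'e's inequality in $Y_k$ once more, we get $\|w-\xi\|_{L^q(Z_k)}\le C\sigma\|\nabla w\|_{L^q(Z_k)}$.
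This bounds $\e^{d/q}|\xi|$ and proves \eqref{zk}.
\end{proof}

From now on $q=2$, $d\ge3$, and the holes are uniformly $C^2$. We need two classical estimates for the Stokes equations.
First, if $u$ is as in Theorem \ref{main-4}, then for all $x\in\R^d$,
\begin{equation}\label{small}
\|\nabla u\|_{L^\infty(B(x,a))}\le Ca^{-1}\Big(\fint_{B(x,2a)}|u|^2\Big)^{1/2}+C\|F\|_{L^{d,1}}.
\end{equation}
Indeed, after rescaling to $a=1$ the domain is uniformly $C^2$.
In a small $C^2$ subdomain write $u=u_1+u_2$, where $u_1$ solves the Stokes equations with force $F$ and zero boundary values.
The $W^{2,s}$ estimates \cite[Section IV.6]{Galdi} and interpolation give $\nabla^2u_1\in L^{d,1}$, so that $\nabla u_1$ is bounded \cite{Stein}.
To $u_2$ one applies the local estimates in \cite[Sections IV.4--IV.5]{Galdi} and Caccioppoli's inequality \cite{GM}.

Second, let $V$ be the Hilbert space of divergence-free fields $w\in L^{2d/(d-2)}(\R^d;\R^d)$ with $\nabla w\in L^2$.
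If $w\in V$ solves the homogeneous Stokes equations outside $B(z,r)$, then its representation by the fundamental solution \cite[Section V.3]{Galdi} gives
\begin{equation}\label{ext}
|\nabla^iw(y)|\le C_i\,r^{\frac d2-1}\|\nabla w\|_{L^2}\,|y-z|^{2-d-i}\qquad\text{for }|y-z|\ge2r\text{ and }i\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main-4}]
By rescaling we assume $\sigma_{\e,\eta}=1$. Then $a=\eta^{d/2}$ and $a^{d-2}=\e^d$.

\medskip\noindent\emph{Step 1. Reduction to a duality estimate.}
Let $\|F\|_{L^{d,1}}=1$, so that $G(x,t)\le C/t$. By Theorem \ref{thm-H}, \eqref{G-1} and \eqref{L1},
\begin{equation}\label{unit}
\|u\|_{W^{1,2}(B(x,2))}\le C\qquad\text{for all }x\in\R^d.
\end{equation}
Let $N=\|u\|_{L^\infty}$. By \eqref{small}, $N$ is finite and
\begin{equation}\label{N}
N\le C\sup_x\Big(\fint_{B(x,2a)}|u|^2\Big)^{1/2}+C,\qquad\|\nabla u\|_{L^\infty}\le Ca^{-1}(N+1).
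\end{equation}
Thus \eqref{Lip} will follow from $N\le C$. Let $0<t<1$ and $\e\le ct$, with $c$ small. We claim that
\begin{equation}\label{claim}
\Big|\int u\cdot h\Big|\le C_t+Ct^2N
\end{equation}
whenever $h$ is supported in a ball $B(x,2a)$ and $\|h\|_{L^2}=a^{-d/2}$, where $C$ does not depend on $t$.
Granting this, we fix $t$ so small that \eqref{N} and \eqref{claim} give $N\le C+N/2$.
In the remaining case $\e>ct$, the number $a$ is bounded from below, and $N\le C$ follows from \eqref{unit} and \eqref{N}.

\medskip\noindent\emph{Step 2. Proof of \eqref{claim}.}
Choose $k$ with $x\in Z_k$. Define $w_0\in V$ by $\int\nabla w_0:\nabla\phi=\int h\cdot\phi$ for all $\phi\in V$.
Let $w$ be its orthogonal projection onto $V_k=\{\phi\in V:\phi=0\text{ in }H_k\}$.
By Sobolev's inequality, both $w_0$ and $w_0-w$ have norm at most $Ca^{1-d/2}$ in $V$.
They solve the homogeneous Stokes equations outside $B(x,2a)$ and outside $H_k$, respectively. By \eqref{ext},
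\begin{equation}\label{w}
|\nabla^iw(y)|\le C_i\big\{|y-x|^{2-d-i}+|y-\e k|^{2-d-i}\big\}
\end{equation}
if $y$ is at distance at least $Ca$ from $x$ and from $\e k$.
We also have $\|w\|_{L^{d/(d-1)}(B(x,2))}\le C$. To see this, treat $w_0$ and $w_0-w$ separately, using Sobolev's inequality in the ball of radius $Ca$ and \eqref{ext} outside it.

We cut off $u$ and $w$, correcting the divergence by the Bogovskii operator in an annulus.
This gives $\widetilde u\in V_k$, supported in $B(x,t)$ and equal to $u$ in $B(x,t/2)$, with $\|\nabla\widetilde u\|_{L^2}\le C_t$ by \eqref{unit}.
It also gives $\widetilde w\in V_k$, supported in $B(x,2t)$ and equal to $w$ in $B(x,t)$.
By \eqref{w} and scaling, $|\widetilde w|+t|\nabla\widetilde w|\le Ct^{2-d}$ outside $B(x,t/2)$.
Since $\int\nabla\widetilde u:\nabla\widetilde w=\int\nabla\widetilde u:\nabla w_0=\int u\cdot h$, we obtain
\begin{equation}\label{pair}
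\Big|\int u\cdot h-\int\nabla u:\nabla\widetilde w\Big|\le C_t.
\end{equation}

The field $\widetilde w-\sum_{j\ne k}S_j\widetilde w$ is divergence free and vanishes in all the holes. Using it as a test function in \eqref{Stokes}, we find
\begin{equation}\label{test}
\int\nabla u:\nabla\widetilde w=\int F\cdot\widetilde w+\sum_{j\ne k}\int_{Y_j}\big(\nabla u:\nabla S_j\widetilde w-F\cdot S_j\widetilde w\big).
\end{equation}
The first term on the right is bounded by $\|F\|_{L^d}\|\widetilde w\|_{L^{d/(d-1)}}\le C$.
As $\e\le c$, the ratio $\eta=a/\e$ is small. So for $j\ne k$, the distances from $Y_j$ to $x$ and to $\e k$ are comparable to $\e|j-k|$. By \eqref{Sk}, \eqref{w} and \eqref{N},
$$
\|\nabla S_j\widetilde w\|_{L^2}\le Ca^{\frac d2-1}(\e|j-k|)^{2-d},\qquad
\|\nabla u\|_{L^2(Y_j)}+a\|F\|_{L^2(Y_j)}\le Ca^{\frac d2-1}(N+1).
$$
Since $a^{d-2}=\e^d$, the sum in \eqref{test} is bounded by
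$$
C(N+1)\sum_{0<\e|j-k|\le3t}\e^d(\e|j-k|)^{2-d}\le Ct^2(N+1).
$$
With \eqref{pair}, this proves \eqref{claim} and hence \eqref{Lip}.

\medskip\noindent\emph{Step 3. Proof of \eqref{W1m}.}
For $m=2$, \eqref{W1m} follows from the energy identity, Sobolev's inequality and \eqref{Poincare}.
For $2<m<\infty$ we interpolate between this case and \eqref{Lip} by the real method \cite{BL}, with $\theta=1-2/m$. We have
$$
(L^{\frac{2d}{d+2}},L^{d,1})_{\theta,m}=L^{s,m}\supset L^s\quad\text{ and }\quad(L^2,L^\infty)_{\theta,m}=L^m.
$$
The resulting bounds are $C$ for $u$ and $C\eta^{-\theta d/2}=C\eta^{-d(\frac12-\frac1m)}$ for $\nabla u$.

\medskip\noindent\emph{Step 4. Optimality.}
Fix a divergence-free $\phi\in C_0^\infty(B(0,1);\R^d)$ with $\|\phi\|_{L^2}=1$, and let $F(x)=\ell^{-d/2}\phi(x/\ell)$, where $\ell\ge1$.
Then $\|\nabla u\|_{L^2}\le C$. Put $z=\sum_jS_jF$; this sum has at most $C(\ell/\e)^d$ nonzero terms.
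By \eqref{Sk}, $\|\nabla z\|_{L^2}\le C$ and $\|z\|_{L^2}\le Ca$, with $C$ independent of $\ell$. Testing \eqref{Stokes} with $F-z$ gives
$$
-\int\nabla u:\nabla z=1-\int F\cdot z-\int\nabla u:\nabla F\ge1-Ca-C\ell^{-1}\ge\frac12,
$$
once $\ell$ is fixed large and $\eta$ is small.
The support of $z$ has measure at most $C\eta^d$. By H\"older's inequality,
$$
\|\nabla u\|_{L^m}\ge c\,\eta^{-d(\frac12-\frac1m)}\qquad\text{for }2\le m\le\infty.
$$
Moreover, $\int F\cdot u=\|\nabla u\|_{L^2}^2\ge c$, so that $\|u\|_{L^m}\ge c$.
As $F$ does not depend on $\eta$, none of the bounds in \eqref{Lip} and \eqref{W1m} can be improved.
\end{proof}

\end{document}
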